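# Three loop stress-energy tensor and subleading logarithms for inflationary scalar electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compute the time dependent part of the three loop stress-energy tensor of massless, minimally coupled scalar electrodynamics on de Sitter background. The trace anomaly reduces this problem to two loop quantities. We then sum the first subleading logarithms of the scale factor to all orders, using the standard premise that late time operators close on powers of the scalar. The sum obeys a Fokker-Planck equation whose corrected drift and diffusion follow from a two loop calculation on the sphere. We also revise the published late time limit. The photon mass-squared approaches $2.23H^2$ rather than $3.30H^2$, and the vacuum energy falls by $0.518$ rather than $0.655$ in units of $3H^4/8\pi^2$.

## I. Introduction

In a series of three papers [1–3], Prokopec, Tsamis and Woodard studied scalar quantum electrodynamics (SQED) during inflation. Define $\alpha\equiv e^2/16\pi^2$ and $N\equiv\ln(a)$. Their two loop result for the pressure and energy density is [1]

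$$p=\frac{H^4}{16\pi^2}\big[\text{const}+12\alpha N\big],\qquad \rho+p=\frac{H^4}{16\pi^2}\,4\alpha .\tag{1}$$

At $\ell$ loops the pressure contains at most $\alpha^{\ell-1}N^{\ell-1}$. They summed these leading logarithms [3] with Starobinsky's stochastic formalism [4]. As far as we know, no subleading logarithm of the SQED stress-energy tensor has been computed.

Much more is known for scalar potential models. Corrections to the Fokker-Planck equation have been derived in several ways [5,6], and Miao, Tsamis and Woodard have captured the first subleading logarithm with part of the one loop effective potential [7]. On the sphere, infrared divergences are cured by treating the constant mode exactly [8]. Beneke and Sanfilippo matched the leading logarithms of the resulting two point function to the stochastic ones [9], and we borrow their way of finding large distance limits. Two loop potentials on the sphere are known for scalar theories [10]. For SQED the one loop potential is due to Allen [11].

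SQED is harder because its stochastic potential is itself a loop effect. The first correction therefore requires two loops, with a photon mass comparable to $H$. We obtain three results:

1. All of the time dependence at three loops, Eqs. (24–25).
2. The terms $\alpha^{\ell-1}N^{\ell-2}$ for every $\ell$, Eqs. (38–40).
3. The late time limit through relative order $\alpha$, Eq. (43), whose leading value differs from that of [3].

The first result is ordinary perturbation theory. The other two also use a premise stated in section VI. As in [1], we drop terms which fall like powers of $1/a$, and we absorb the constant in $p$ into the cosmological constant.

Section II collects the propagators and section III fixes the renormalization conditions. Section IV expresses the stress-energy tensor through three composite operators. The three loop calculation is in section V and the resummation in section VI. Section VII discusses the results. Four appendices contain the integrals and a renormalization group check.

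## II. The propagators in de Sitter space

We use the coordinates, state and Lorentz gauge of [1], with $H=1$ and $D=4-2\epsilon$. The Euclidean continuation is a sphere of volume $\mathcal V$, equal to $8\pi^2/3$ in four dimensions. For geodesic angle $\theta$ we write $u=y/4=\sin^2(\theta/2)$ and $w=\cos\theta$. On functions of $u$ in $D=4$,

$$\int d^4x\sqrt g=16\pi^2\!\int_0^1\! du\,u(1-u),\qquad \Box=\frac{1}{u(1-u)}\,\partial_u\,u^2(1-u)^2\,\partial_u .\tag{2}$$

Couplings are defined in the $\overline{\rm MS}$ scheme at $\mu=e^{-\gamma_E}H$. A hat denotes multiplication by $16\pi^2$ and the $\overline{\rm MS}$ factor, which turns $(4\pi)^{-D/2}$ into $e^{-\gamma_E\epsilon}$.

### A. The scalar propagators

Let $G$ be the massless propagator on the sphere without its constant mode, so that $-\Box G=\delta-1/\mathcal V$ and $\int G=0$. In four dimensions it is related to the propagator $i\Delta$ of [1] by

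$$\hat G=\frac1u-2\ln u-\frac{14}{3},\qquad i\hat\Delta=\hat G+2\ln(aa')+\frac{11}{3}.\tag{3}$$

The regulated coincidence limits are

$$\hat G(0)=\frac2\epsilon-\frac{23}{3},\qquad i\hat\Delta(x;x)=\frac2\epsilon-4+4(1-2\epsilon)N .\tag{4}$$

We also need the propagator $f$ of an auxiliary scalar with $m^2=s+D-2$, where $s$ will be the photon mass-squared. With $\nu^2=\frac14-s$, its four dimensional form is

$$\hat f=\frac{\chi(u)}{u(1-u)},\qquad \chi=\Gamma(\tfrac32+\nu)\Gamma(\tfrac32-\nu)\,(1-u)\,{}_2F_1(\tfrac12+\nu,\tfrac12-\nu;2;1-u).\tag{5}$$

The function $\chi$ obeys $u(1-u)\chi''=s\chi$, with $\chi(0)=1$ and $\chi(1)=0$. The coincidence limit $f_*\equiv f(0)$ is

$$\hat f_*=-1-\frac s\epsilon+\omega(s),\qquad \omega=s\big[\psi(\tfrac32+\nu)+\psi(\tfrac32-\nu)-1+2\gamma_E\big]=\sum_{n=1}^\infty\frac{(2n+1)\,s^2}{n(n+1)[n(n+1)+s]} .\tag{6}$$

When $\omega$ multiplies a pole, it means the $D$-dimensional $\hat f_*$ minus its first two Taylor terms in $s$. Note that $\omega=s^2+O(s^3)$ and $\int f^2=-\partial_sf_*$.

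### B. The vector propagator

Let $\Delta_{\mu\nu'}$ be the transverse propagator of mass-squared $s$. The combination $X_{\mu\nu'}\equiv s\Delta_{\mu\nu'}+\nabla_\mu\nabla_{\nu'}G$ is $s$ times the Proca propagator [12]. In orthonormal frames parallel transported along the geodesic it is diagonal, with one longitudinal and $D-1$ transverse entries,

$$X_\parallel=-(D-1)f_w,\qquad X_\perp=wf_w+m^2f,\qquad f_w\equiv\frac{df}{dw}.\tag{7}$$

Its trace at coincidence is $(D-1)m^2f_*$. Hence

$$s\,{\rm tr}\Delta(0)=(D-1)\,m^2f_*\big|_0^s ,\tag{8}$$

where $F|_0^s\equiv F(s)-F(0)$.

The two loop calculation is tractable because the square of $X$ is a differential operator acting on $f^2$. With $c\equiv\frac12(D-2)(D-3)$, Appendix A shows that

$$X_{\mu\nu'}X^{\mu\nu'}=\Big[\tfrac14\Box^2-(s-c)\Box+(D-1)m^2s\Big]f^2+f_*\Big[\tfrac12\Box+(D-1)(D-2)\Big]\delta .\tag{9}$$

Spectral representations of vector loops appear in [13]. We need this position space form, including its contact terms.

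## III. The one loop effective potential

### A. The SQED action

In terms of bare fields the Lagrangian is

$$\mathcal L=-\tfrac14F_0^2-|D\varphi_0|^2-(\xi_c+\eta_0)R|\varphi_0|^2-\tfrac14\lambda_0|\varphi_0|^4 .\tag{10}$$

Here $\xi_c=(D-2)/4(D-1)$, so $\xi_cR=2-3\epsilon+O(\epsilon^2)$. Minimal coupling means $\eta=-\xi_c$ at tree order. We write $\bar\lambda\equiv\lambda/16\pi^2$, which will be of order $\alpha^2$. The one loop counterterms are

$$Z_2=1+\frac{3\alpha}{\epsilon},\qquad Z_3=1-\frac{\alpha}{3\epsilon},\qquad \eta_0Z_2=\eta,\qquad \bar\lambda_0Z_2^2=\bar\lambda+\frac{12\alpha^2}{\epsilon}.\tag{11}$$

The derivatives of the couplings with respect to $\ln\mu$ are [14,15]

$$\beta_\alpha=\tfrac23\alpha^2,\qquad \beta_{\bar\lambda}=24\alpha^2-12\alpha\bar\lambda-\tfrac{832}{3}\alpha^3,\qquad \beta_\eta=\eta\big(-6\alpha+2\bar\lambda+\tfrac{86}{3}\alpha^2\big).\tag{12}$$

The last has no inhomogeneous term at two loops [16]. Appendix C recovers both two loop coefficients from our own calculation.

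### B. Renormalization conditions

On the sphere we write $\varphi=(\phi+h_1+ih_2)/\sqrt2$, where $\phi$ is constant and $h_{1,2}$ have no constant mode. Then $s=e^2\phi^2$. Integrating out everything except $\phi$ gives a weight

$$e^{-U(s)}ds,\qquad U\equiv\mathcal V\,V=U_1+\alpha U_2+\dots ,\tag{13}$$

where $V$ is the potential. The measure is $ds$ because $d^2\varphi\propto\phi\,d\phi$.

The photon loop contributes $\frac12{\rm tr}\Delta(0)$ to $V'$. Equations (6), (8) and (11) give

$$\hat V'=\frac{6\eta+1}{\alpha}+\frac{\bar\lambda s}{8\alpha^2}+\hat V_1',\qquad \hat V_1'=s-1+\frac{3(s+2)\omega}{2s}.\tag{14}$$

Following [1,3] we cancel the terms of order $s$ and $s^2$ in $V$. This requires

$$\eta=-\tfrac16(1-\alpha),\qquad\bar\lambda=-32\alpha^2 ,\tag{15}$$

which reproduces the counterterms $\delta\xi$ and $\delta\lambda$ of [1]. What remains is

$$U_1'=\frac{(s+2)\omega}{4s}-\frac s2=\frac{s^2}{4}\sum_{n=2}^\infty\frac{(2n+1)(n-1)(n+2)}{n^2(n+1)^2[n(n+1)+s]}=\frac{\sigma}{4}s^2+O(s^3),\tag{16}$$

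with $\sigma\equiv5-4\zeta(3)$.

By the leading logarithm result of [3], conditions (15) remove the terms $\alpha N^2$ and $\alpha^2N^3$ from $\langle|\varphi|^2\rangle$. We fix the order $\alpha^2$ part of $\eta$ by also removing $\alpha^2N^2$. The order $\alpha^3$ part of $\bar\lambda$ first matters at four loops, and is fixed in section VI.

## IV. General properties

Homogeneity, isotropy and conservation determine the stress-energy tensor from its trace $T=3p-\rho$, up to a multiple of $a^{-4}$. From $\partial_N\rho=-3(\rho+p)$ we have

$$\big(1+\tfrac14\partial_N\big)(\rho+p)=\tfrac1{12}\partial_NT,\qquad p=\tfrac14\big[T+(\rho+p)\big].\tag{17}$$

The field equations reduce the trace to

$$T=2\epsilon\Big[\tfrac14F_0^2-\tfrac14\lambda_0|\varphi_0|^4\Big]+2(D-1)\eta_0\Box|\varphi_0|^2 .$$

The first term is $\mu\,\partial\mathcal L/\partial\mu$ at fixed renormalized couplings. The renormalization group converts it to derivatives with respect to the couplings, which define finite operators [17]. Thus

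$$T=\frac{\beta_\alpha}{\alpha}\mathcal F+\frac{\beta_\lambda}{4}\big[|\varphi|^4\big]+\beta_\eta R\big[|\varphi|^2\big]+(6\eta+d)\,\Box\big[|\varphi|^2\big]+\text{const}.\tag{18}$$

Square brackets denote renormalized operators. The operator $\mathcal F=-\alpha\,\partial\mathcal L/\partial\alpha$ is evaluated at fixed $eA_\mu$. To the order needed,

$$\mathcal F=-\tfrac14F^2-\frac{3\alpha}{\epsilon}\eta R|\varphi|^2+O\big(\alpha^2|\varphi|^4\big),\qquad \big[|\varphi|^2\big]=|\varphi|^2+\frac{\eta R}{16\pi^2\epsilon}.\tag{19}$$

The coefficient $d$ is of order $\alpha^2$. This is because the one loop matrix element of $\epsilon F^2$ between two scalars has no term proportional to the squared momentum transfer [16]. Conditions (15) give

$$\beta_\eta R=12\alpha+\tfrac{176}{3}\alpha^2,\qquad \beta_{\bar\lambda}=24\alpha^2+\tfrac{320}{3}\alpha^3 .\tag{20}$$

Every term of (18) but the d'Alembertian carries a beta function, which saves at least one loop. The d'Alembertian contributes only a constant through three loops, because our conditions make $\langle[|\varphi|^2]\rangle$ linear in $N$ to that order.

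## V. The three loop stress-energy tensor

### A. The scalar bilinear

The one loop self-mass of the scalar is given in Eqs. (57) and (59) of [2]. In Euclidean normalization it is $\Box(4e^2\Phi-\delta Z_2\,\delta)$, where

$$(16\pi^2)^2\Phi=\frac{D-1}{4}\Big\{u^{2-D}+\frac8u-8\zeta(2)-8\,{\rm Li}_2(1-u)+\Big[\frac2u-4\ln u-\frac{6}{1-u}\Big]\ln u\Big\}.$$

We have dropped integrable terms of order $\epsilon$, and chosen the constant so that $\Phi$ vanishes at infinity.

Insert this self-mass between two propagators and move the d'Alembertian onto one of them. Initial surface terms cannot grow, since $i\Delta(x;x')$ has a finite limit as $a\to\infty$ at fixed $x'$. The correction to $\langle|\varphi|^2\rangle$ is then the Schwinger-Keldysh integral of $(4e^2\Phi-\delta Z_2\,\delta)\,i\Delta$.

Because $\Phi$ decays, only the $\ln(aa')$ in $i\Delta$ produces growth. The free coefficient of $N$ is therefore multiplied by $1-\delta Z_2+4e^2\int\Phi$. The Schwinger-Keldysh integral of a decaying invariant function equals its integral over the sphere [18]. For a massive propagator, for example, both equal $1/m^2$.

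The regulated measure is $16\pi^2(1+\epsilon)[u(1-u)]^{1-\epsilon}du$. Apart from the factor $16\pi^2$, the first term in braces integrates to $1/\epsilon$. The others give, in order,

$$4-\tfrac43\zeta(2)+\Big(\tfrac{37}{27}-\tfrac43\zeta(2)\Big)-\tfrac32-\tfrac{19}{27}+\tfrac32=\tfrac{14}{3}-\tfrac83\zeta(2).$$

Hence $4e^2\int\Phi=\alpha(3/\epsilon+12-\frac43\pi^2)$, and the pole cancels against $\delta Z_2$. With (4) and (19),

$$16\pi^2\big\langle[|\varphi|^2]\big\rangle=4N-1+\alpha\Big[\big(48-\tfrac{16}{3}\pi^2\big)N+\text{const}\Big].\tag{21}$$

### B. The other operators

The quartic operator is needed only in the free theory, where Wick's theorem gives $(16\pi^2)^2\langle[|\varphi|^4]\rangle=2(4N-1)^2$.

For $\mathcal F$ we use the coefficient $E_1$ of [1], which is $16/\epsilon-32$ in our units. It enters $\frac14F^2$ with the factor $D(D-1)/8$. Equations (4) and (19) then give

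$$\langle\hat{\mathcal F}\rangle=\alpha N\Big[-\Big(\frac{24}{\epsilon}-76\Big)+\Big(\frac{24}{\epsilon}-84\Big)\Big]+\text{const}=-8\alpha N+\text{const}.\tag{22}$$

### C. The result

Substituting in (18) yields, up to a constant,

$$\hat T=48\alpha N+\alpha^2\Big\{192N^2+\Big[-\tfrac{16}{3}-96+\tfrac{704}{3}+576-64\pi^2\Big]N\Big\}.\tag{23}$$

The first two terms in square brackets come from $\mathcal F$ and $[|\varphi|^4]$, and the rest from $[|\varphi|^2]$. Equation (17) now gives

$$\boxed{\,p=\frac{H^4}{16\pi^2}\Big\{\text{const}+12\alpha N+\alpha^2\Big[48N^2+\Big(\frac{556}{3}-16\pi^2\Big)N\Big]+O(\alpha^3)\Big\}\,}\tag{24}$$

$$\boxed{\,\rho+p=\frac{H^4}{16\pi^2}\Big\{4\alpha+\alpha^2\Big[32N+\frac{460}{9}-\frac{16\pi^2}{3}\Big]+O(\alpha^3)\Big\}\,}\tag{25}$$

The order $\alpha$ terms reproduce (1). A different order $\alpha^2$ part of $\eta$ would add some $\kappa\alpha^2N^2$ to (21). This would add $\frac32\kappa\alpha^2N$ inside the braces of (24), and $\frac12\kappa\alpha^2$ inside those of (25).

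## VI. The first subleading logarithms to all orders

### A. The evolution operator

Covariant derivatives of $\varphi$, and the field strength, redshift in an orthonormal frame. Each order of perturbation theory modifies this only by logarithms [19]. We therefore adopt the following premise:

> Up to terms which fall like powers of $1/a$, every gauge invariant local scalar operator equals a state independent combination of the operators $[|\varphi|^{2n}]$.

This is the effective field theory statement on which the scalar analyses [5,6] rest. We do not prove it. We do not assume a Fokker-Planck equation, which will follow.

Let $O_g$ be the combination of the $[|\varphi|^{2n}]$ whose average on the sphere at fixed $\phi$ is $g(s)$. The premise implies $\partial_NO_g=8\alpha\,O_{\mathbb Lg}$ for some linear operator $\mathbb L$. Since $\mathbb L$ does not depend on the state, we may find it in the Euclidean vacuum.

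Consider $C=\langle O_g(x)O_{\tilde g}(x')\rangle$ at large spacelike separation, and expand in $\alpha$ at fixed $s$. Put $l\equiv\ln u+\frac73$, so that $G\to-l/8\pi^2$. At each order $C$ approaches a polynomial in $l$. As $x$ moves to the future $u$ grows like $a$, so $\partial_N$ acts as $\partial_l$. The term of $C$ linear in $l$ is therefore $8\alpha$ times the constant term of $\langle O_{\mathbb Lg}O_{\tilde g}\rangle$.

Each line leaving an operator costs a factor $e$. A cubic scalar vertex, tree or induced, costs $e^3$, and a photon exchange costs $e^2$. Through order $\alpha^2$ this leaves

$$C=\Big\langle g\tilde g+4e^2s\,g'\tilde g'\,(G+\delta G)+\tfrac12\,\partial_i\partial_jg\;\partial_i\partial_j\tilde g\;G^2\Big\rangle_\infty .\tag{26}$$

Here $\langle\cdot\rangle_\infty$ is the average with weight (13), and $\partial_i$ acts on the two real field components. The correction $\delta G=-G*\Pi*G$ contains the one loop self-mass $\Pi$ of $h_1$. Define

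$$\Pi_0\equiv\int\Pi=\partial_\phi^2V,\qquad \Pi_1\equiv-\mathcal V\lim_{u\to\infty}\big[G*\Pi-\Pi_0G\big].\tag{27}$$

We have $\Box\,\delta G=G*\Pi$, and $\Box\to-\partial_l^2-3\partial_l$ at large $u$. It follows that

$$8\pi^2(G+\delta G)\to-\mathcal D\,l+\tfrac16\Pi_0l^2+O(\alpha),\qquad \mathcal D\equiv1-\Pi_1+\tfrac19\Pi_0 ,\tag{28}$$

where the $O(\alpha)$ term is independent of $l$.

The $G^2$ term of (26) has no part linear in $l$. The constant term of $C$ is $\langle g\tilde g\rangle_\infty+O(\alpha^2)$. Therefore $\langle\tilde g\,\mathbb Lg\rangle_\infty=-\langle s\mathcal D\,g'\tilde g'\rangle_\infty$ for all $\tilde g$, which means

$$\mathbb L=e^{U}\,\partial_s\,e^{-U}s\,\mathcal D\,\partial_s+O(\alpha^2).\tag{29}$$

It remains to compute $\Pi_1$ and $U_2$.

### B. The self-mass

The vertices are $e^2\phi\,h_1A^2$, $\frac12e^2(h_1^2+h_2^2)A^2$ and $2eA^\mu h_1\partial_\mu h_2$. The two nonlocal diagrams combine into a square,

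$$\Pi=-2e^2s\,\Delta^2-4e^2\Delta\cdot\nabla\nabla'G+\text{local}=-\frac{2e^2}{s}X^2\Big|_0^s-\delta Z_2\Box\delta+\text{const}\times\delta .\tag{30}$$

Now use (9) in definition (27). A term $-\Box F$, with $F$ decaying, contributes $\int F$ to $\Pi_1$. Hence $\Box^2f^2$ contributes nothing, and neither does $\delta$. Appendix B shows that $f^2$ contributes $-I(s)/96\pi^2$, where

$$I(s)=\int_0^\infty\frac{du\;j(u)\,\chi^2}{u\,|1-u|},\qquad j=\begin{cases}\dfrac{u}{1-u}-2\ln(1-u), & u<1,\\[2mm] \dfrac1u+\dfrac1{u-1}+2\ln\Big(1-\dfrac1u\Big), & u>1.\end{cases}\tag{31}$$

Collecting terms,

$$\Pi_1=\delta Z_2+\frac{2\alpha}{s}\Big\{(s-c)\hat f_*'+\tfrac12\hat f_*\Big\}\Big|_0^s+\alpha(s+2)I .$$

The pole cancels by (6). Also $\Pi_0=12\alpha(U_1'+2sU_1'')$. Thus $\mathcal D=1+\alpha\mathcal D_1$, with

$$\boxed{\,\mathcal D_1(s)=-(s+2)I(s)-\frac{2(s-1)\omega'+\omega}{s}+\frac43\big(U_1'+2sU_1''\big)\,}\tag{32}$$

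At $s=0$ we have $\chi=1-u$. The two ranges of (31) give $2\zeta(2)-1$ and $2\zeta(2)-3$, so $\mathcal D_1(0)=12-\frac43\pi^2$. This agrees with the real time result (21).

### C. The two loop potential

The figure 8 diagram, the two sunset diagrams and the counterterm diagram sum to

$$V_2=e^2G(0)\,{\rm tr}\Delta(0)-\frac{e^2}{s}\int GX^2\Big|_0^s+\frac{5\alpha}{3\epsilon}\,s\,{\rm tr}\Delta(0)+\text{polynomial}.\tag{33}$$

The third term arises because the bare photon mass-squared is $sZ_2/Z_3$. Polynomials of degree two in $s$ are absorbed by $\eta$, $\lambda$ and the cosmological constant. We write $\doteq$ for equality up to such terms.

Insert (9) and integrate by parts, using $\int G\,\Box F=-F(0)+\mathcal V^{-1}\!\int F$ and $(\Box f^2)(0)=2m^2f_*^2$. The result is

$$\int GX^2=(D-1)m^2s\,S+\frac{s-(D-2)^2}{2}f_*^2+\frac{(s-c)f_*'+\frac12f_*}{\mathcal V}+(D-1)(D-2)f_*G(0),\tag{34}$$

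where $S\equiv\int Gf^2$. Appendix B shows that, up to a linear polynomial,

$$(16\pi^2)^2S=\frac{2\omega}{\epsilon}+2K-\frac{\omega^2-\omega}{s}+2\omega+\frac{14}{3}\omega',\qquad K(s)\equiv-\!\int_0^1\!du\,\ln u\,\Big[\frac{\chi^2}{u(1-u)}-\frac{1-u}{u}\Big].\tag{35}$$

The last term of (34) cancels part of the figure 8 diagram. Using $(D-1)m^2=3(s+2)-\epsilon(2s+10)+O(\epsilon^2)$, we are left with

$$\begin{aligned}\frac{\hat V_2}{\alpha}\doteq{}&\Big(\frac6\epsilon-27\Big)\omega-\big[3(s+2)-\epsilon(2s+10)\big](16\pi^2)^2S\\&+\Big(\frac{s-4}{\epsilon}+9-\frac7s\Big)\omega-\frac{s-4}{2s}\omega^2-\frac{6(s-1)}{s}\omega'+\Big[\frac{5(s+2)}{\epsilon}-\frac{10s+50}{3}\Big]\omega .\end{aligned}$$

The coefficient of $\omega/\epsilon$ is $6-6(s+2)+(s-4)+5(s+2)=0$, as renormalizability requires. The finite part is

$$\boxed{\,6U_2=-6(s+2)K+\Big(\frac52+\frac8s\Big)\omega^2-\Big(\frac{16s}{3}+\frac{89}{3}+\frac{13}{s}\Big)\omega-\Big(14s+34-\frac6s\Big)\omega'+c_1s+c_2s^2\,}\tag{36}$$

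The growth rate of $\langle s\rangle$ is governed by the drift $b\equiv\mathbb Ls=(s\mathcal D)'-s\mathcal DU'$. Conditions (15) remove its terms of order $s$ and $s^2$ at leading order. We impose the same requirement at the next order, which fixes $c_1$ and $c_2$ through

$$U_2'(0)=2\mathcal D_1'(0),\qquad U_2''(0)=\tfrac32\mathcal D_1''(0).\tag{37}$$

The first of these is the condition already used in section V.

### D. The resummed stress-energy tensor

By (3), the free theory has $\langle O_s\rangle=8\alpha(N+\frac{11}{12})\equiv\tau$. Higher initial moments are of order $\alpha^2$. Through first subleading order we therefore have $\langle O_g\rangle=\langle g\rangle_\tau\equiv\int_0^\infty ds\,P\,g$, where

$$\partial_\tau P=\partial_s\Big[s\,\mathcal D\,\big(\partial_sP+U'P\big)\Big],\qquad P(s,0)=\delta(s).\tag{38}$$

At fixed $\phi$, and up to constants, the operators in (18) have the averages

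$$16\pi^2[|\varphi|^2]\to\frac{s}{2\alpha},\qquad (16\pi^2)^2[|\varphi|^4]\to\frac{s^2-\frac{112}{3}\alpha s}{4\alpha^2},\qquad \hat{\mathcal F}\to s\hat V_1'=s\,(6U_1'+4s-1).$$

The second uses the renormalized value $-\frac{14}{3}$ of $\hat G(0)$. The third is needed only at leading order, where (26) identifies an operator with its average. It agrees with (22). Using (20) and $\Box=-\partial_N^2-3\partial_N$, we find

$$\hat T=\langle\vartheta\rangle_\tau+12(1-\alpha)\langle b\rangle_\tau+32\alpha\,\partial_\tau\langle b\rangle_\tau+\text{const},\qquad \vartheta=6s+\tfrac32s^2+\alpha\Big[-\tfrac{82}{3}s+\tfrac{28}{3}s^2+4sU_1'\Big],\tag{39}$$

$$p=\tfrac14T+\tfrac16\alpha\,\partial_\tau T,\qquad \rho+p=\tfrac23\alpha\big(\partial_\tau-2\alpha\,\partial_\tau^2\big)T .\tag{40}$$

Corrections are of relative order $\alpha^2$ at fixed $\tau$. Equations (38–40) thus contain the two highest powers of $N$ at every loop order, in both $p$ and $\rho+p$.

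To expand them, put $\mathcal D_0\equiv\mathcal D(0)$. Then $b=\mathcal D_0-\frac14\sigma s^3+\dots$, and to the order needed $\langle s^n\rangle_\tau=n!\,(\mathcal D_0\tau)^n$. Up to a constant,

$$\hat T=6\tau+3\tau^2-18\sigma\tau^3+\alpha\Big[\big(\tfrac{134}{3}-8\pi^2\big)\tau+\big(\tfrac{272}{3}-8\pi^2-144\sigma\big)\tau^2\Big]+O(\tau^4,\alpha\tau^3).\tag{41}$$

This reproduces (23). It also gives the four loop pressure,

$$p_{\rm 4\,loop}=\frac{H^4\alpha^3}{16\pi^2}\Big[-2304\,\sigma N^3+\Big(\frac{4352}{3}-128\pi^2-9216\,\sigma\Big)N^2+O(N)\Big].\tag{42}$$

## VII. Discussion

The three loop terms (24–25) speed up the decrease of the vacuum energy found in [1]. The leading four loop term is the first to oppose it. At late times $P$ approaches the weight (13), and $\langle b\rangle_\infty=0$. Subtracting the $N$-independent term of (39–40) gives the total change in the pressure,

$$\Delta p=\frac{H^4}{16\pi^2}\Big[\tfrac14\langle\vartheta\rangle_\infty-3-\alpha\,(45-4\pi^2)+O(\alpha^2)\Big].\tag{43}$$

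We leave the order $\alpha$ term as an explicit quadrature. At leading order Appendix D gives

$$M_\gamma^2=\langle s\rangle_\infty H^2\simeq2.232\,H^2,\qquad \Delta p=-\Delta\rho\simeq0.518\times\frac{3H^4}{8\pi^2}.\tag{44}$$

The values published in [3] are $3.2991$ and $0.6551$, and the second is repeated in [1]. Appendix D recovers both numbers, to its own accuracy, when the measure $ds$ is replaced by $s\,ds$. We infer that this is the origin of the difference. That measure cannot describe equilibrium. It gives $\langle sU'\rangle=2$, hence $\langle b\rangle=-1$, so $\langle|\varphi|^2\rangle$ would not be stationary.

There is one other disagreement with the literature. The two loop scalar bilinear of [2], as quoted in [1], has $44$ where our (21) has $48$. The pole and the $\pi^2$ term agree. We have not located the source of the difference. Our value follows from the self-mass of [2] itself, and independently from (32). With $44$, the fractions $556/3$ and $460/9$ in (24–25) would become $520/3$ and $424/9$.

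The calculation passes four further checks:

- Equation (18) reproduces the two loop result (1) without using the field strength calculation of [1].
- The nonlocal poles cancel in (22), (32) and (36).
- At large $s$ we have $I\to1/s$, so $\Pi_1\to3\alpha\ln(e^2\phi^2/\mu^2)$ with no additive constant. This is the flat space wave function correction in Landau gauge [20].
- At large $s$, (36) reproduces the flat space two loop logarithms [14] and both two loop coefficients in (12).

Our results also have limits. The all-orders statements depend on the premise of section VI A, which we have tested only through the agreement of (41) with (23). We have not computed the terms that fall like powers of $1/a$. The single logarithm at four loops belongs to the next subleading order, which would need the three loop potential.

## Appendix A: The square of the vector propagator

Let $E\equiv(\nabla f)^2=(1-w^2)f_w^2$. Away from coincidence the Hessian of $f$ has the eigenvalue $-wf_w$, repeated $D-1$ times, and the eigenvalue $m^2f+(D-1)wf_w$. Comparison with (7) gives

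$$X^2=(\nabla\nabla f)^2+(D-1)^2E+(D-2)m^4f^2 .$$

Bochner's formula gives $(\nabla\nabla f)^2=(\frac12\Box-m^2-D+1)E$, and the field equation gives $E=(\frac12\Box-m^2)f^2$. Hence

$$X^2=\big[\tfrac12\Box-m^2+(D-1)(D-2)\big]E+(D-2)m^4f^2 ,\tag{A1}$$

which is the nonlocal part of (9).

In dimensional regularization a delta function picks out the regular part of whatever it multiplies. There are three contact terms.

1. As a distribution, $E=(\frac12\Box-m^2)f^2+f_*\delta$.
2. The cross term between the singular and regular parts of $f$ makes $E$ contain $-2(D-2)m^2f_*/D$ times the leading singularity of $f$. The pointwise $\frac12\Box E$ therefore equals the distributional one plus $-(D-2)m^2f_*\delta/D$.
3. $X$ contains $g_{\mu\nu'}\delta/D$, which adds $2(D-1)m^2f_*\delta/D$ to $X^2$.

The three terms proportional to $m^2f_*\delta$ cancel, leaving (9). As a check, integrating (9) and using (8) gives the mode sum identity $\int X^2=-s^2\partial_s{\rm tr}\Delta(0)-1/\mathcal V$.

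## Appendix B: Some useful integrals

### B1. The asymptotic constant

Let $Y=G*\big(f^2-\delta\int f^2\big)$. It has zero mean, is regular at $u=1$, and obeys $-\Box Y=f^2$ for $u>0$. By (2),

$$u^2(1-u)^2\,Y'=\int_u^1du'\,u'(1-u')f^2 .$$

Zero mean implies $Y(1)=\int_0^1du\,(3u^2-2u^3)Y'$. Add $\int_1^\infty du\,Y'$ and integrate by parts. For $u<1$ use $j'=(3-2u)/(1-u)^2$ with $j(0)=0$. For $u>1$ use $j'=-1/u^2(1-u)^2$ with $j(\infty)=0$. The result is $Y(\infty)=I/(16\pi^2)^2$, so $-\mathcal VY(\infty)=-I/96\pi^2$.

### B2. The sunset integral

Let $f_0$ be $f$ at $s=0$. In four dimensions $\hat f_0=1/u$, and the term of $\hat f$ linear in $s$ is $s\ln u/(1-u)$. The remainder is continuous at $u=0$, where it equals $\omega$.

The terms of $f^2$ of order $s^0$ and $s^1$ contribute a linear polynomial to $S$. The only other divergence is proportional to $2\omega\int Gf_0$. Partial fractions in the mode sum give

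$$16\pi^2\!\int Gf_0=\frac{1}{D-2}\Big[\hat G(0)-\hat f_0(0)+\frac{16\pi^2}{(D-2)\mathcal V}\Big]=\frac1\epsilon-\frac56 .$$

The rest of $(16\pi^2)^2S$ is the convergent integral $\int_0^1du\,\hat G\,r$, where

$$r=\frac{\chi^2}{u(1-u)}-\frac{1-u}{u}-2s\ln u-2\omega(1-u).$$

We need three moments,

$$\int_0^1\!du\,r=2s-\omega-\omega',\qquad \int_0^1\!du\,r\ln u=-K-4s+\tfrac32\omega,\qquad \int_0^1\!du\,\frac ru=2\omega-s-\frac{\omega^2-\omega}{s}.\tag{B1}$$

The first follows from $\int f^2=-f_*'$, and the second from the definition of $K$. The third follows from the expansion $\chi=1+u(s\ln u+\omega-1)+O(u^2\ln u)$ and the identity

$$\frac{s\chi^2}{u^2(1-u)}=\frac{d}{du}\Big[(1-u)\chi'^2+\chi\chi'-\frac su\chi^2\Big].$$

Combining (B1) with (3) gives (35).

## Appendix C: The renormalization group check

Take $s\gg1$ and put $L\equiv\ln(e^2\phi^2/\mu^2)$. Then $\omega=s(L-1)+\frac23+\dots$. In this limit $\chi$ depends only on $su$, so the first moment in (B1) gives $dK/dL=-(L+1)$. Equations (14) and (36) become

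$$\hat V_1'=s\big(\tfrac32L-\tfrac12\big)+3(L-1)+\dots,\qquad \frac{\hat V_2}{\alpha}\doteq s^2\big(\tfrac52L^2-\tfrac{31}{3}L\big)+s\big(11L^2-\tfrac{151}{3}L\big)+\dots$$

The $s^2$ term agrees with the flat space potential [14].

Logarithms of $H/\mu$ can come only from the light scalars. They enter through the tadpole $2\alpha\hat G_R\,(s\hat V')'$, where $\hat G_R=-\frac{14}{3}+4\ln(\mu e^{\gamma_E}/H)$ and $(s\hat V')'=s(3L-\frac{15}{2})+\dots$.

Now require $V$ to be independent of $\mu$, using $d\ln\phi^2/d\ln\mu=6\alpha$ and $d\ln s/d\ln\mu=\frac{20}{3}\alpha$. Call the two loop coefficients in (12) $c_\lambda$ and $c_\eta$. The terms of order $\alpha s^2$ and $\alpha s$ give

$$\big(-10L+\tfrac{62}{3}\big)+\big(10L-\tfrac{10}{3}\big)+\tfrac1{16}c_\lambda=0,$$

$$\big(-44L+\tfrac{302}{3}\big)+(20L-20)+(64-c_\eta)+(24L-60)-56=0 .$$

In each line the first three terms come from $V_2$, $V_1$ and the tree potential. The last two terms of the second line come from the running of $\hat G_R$ and of $\lambda$ in the tadpole. The logarithms cancel, and we find $c_\lambda=-\frac{832}{3}$ and $c_\eta=\frac{86}{3}$, in agreement with (12).

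## Appendix D: The late time averages

Integrating the series (16) by hand gives the following values.

| $s$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| $U_1$ | 0.0148 | 0.1110 | 0.3531 | 0.7931 | 1.4745 | 2.4347 | 3.706 | 5.318 | 7.30 |

Let $J_n\equiv\int_0^\infty ds\,s^ne^{-U_1}$. The trapezoid rule, with the endpoint correction $\frac1{12}$ for $n=1$, gives

$$J_0\simeq3.882,\qquad J_1\simeq8.664,\qquad J_2\simeq28.58,\qquad J_3\simeq115.1 .$$

Thus $\langle s\rangle_\infty\simeq2.232$ and $\langle s^2\rangle_\infty\simeq7.36$, which give (44).

With the measure $s\,ds$ one would instead find $\langle s\rangle=J_2/J_1\simeq3.299$, $\langle s^2\rangle=J_3/J_1\simeq13.285$ and $\langle b\rangle=-1$. Equation (39) would then give $\frac16\big[\frac14\langle\vartheta\rangle+3\langle b\rangle-3\big]\simeq0.655$ for the change in the pressure, in units of $3H^4/8\pi^2$. These are the values in [3].
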